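\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\trop}{\mathcal{M}}
\newcommand{\rid}[1]{#1^{(\ast)}}
\newcommand{\con}{\operatorname{con}}
\newcommand{\lex}{\leq_{\rm lex}}
\newcommand{\slex}{<_{\rm lex}}

\begin{document}
\title{Limitedness bounds for tropical matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The behaviour of an $n$-state automaton over the Boolean semiring is governed by the $2^n$ subsets of its state set. This paper considers automata over the tropical semiring in which each transition costs $0$ or $1$. Such an automaton is \emph{limited} if the least cost of accepting a word is bounded over all accepted words. Let $D(n)$ be the largest optimal bound that occurs with $n$ states. Weber showed that $D(n)\geq 2^n-2$, the upper bounds of Hashiguchi and of Leung and Podolskiy are of the form $2^{O(n^3)}$, and an argument of Boja\'nczyk yields $(n!)^2\,2^{O(n)}$.

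We prove that $(n-2)!\leq D(n)<10^n\,n!$. Thus $\log_2 D(n)=n\log_2 n+O(n)$, and no bound of the form $2^{O(n)}$ exists. Over a two-letter alphabet the growth is still $2^{\Theta(n\log n)}$. The lower bounds use a test resembling the idea, in work of Gould, Johnson and Naz, of distinguishing tropical matrices by the idempotents which act on them as identities.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The action of a finite set of $n\times n$ Boolean matrices on row vectors is easily described. There are just $2^n$ vectors, so any vector that can be reached from a given one can be reached in fewer than $2^n$ steps. In the language of automata this is the subset construction, and it accounts for many of the exponential bounds in that subject.

Over the tropical semiring $\trop=(\N\cup\{\infty\},\min,+)$ there are infinitely many vectors, and the first thing to ask of a coordinate is whether it takes only finitely many values. A \emph{distance automaton} is a finite set of $n\times n$ matrices with entries $0$, $1$ and $\infty$, together with sets of initial and final indices. It assigns to each accepted word the least cost of an accepting path, and is \emph{limited} if these costs are bounded. Their maximum is then the \emph{distance} of the automaton. The notion goes back to the work of Simon \cite{Simon78} on the finite power property and of Hashiguchi \cite{Hash82}, who proved that limitedness is decidable. Algebraic proofs were given by Leung \cite{Leung} and Simon \cite{Simon94}, and the theorem underlies the solutions of the star height problem in \cite{Hash88,Kirsten}. A survey may be found in \cite{Pin}.

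This paper concerns the quantitative form of Hashiguchi's theorem: how large is $D(n)$, the greatest distance of a limited automaton with $n$ states? Hashiguchi \cite{Hash00} obtained the bound $2^{4n^3+n\log_2(n+2)+n}$, which Leung and Podolskiy \cite{LP} improved to $2^{3n^3+n\log_2 n+n-1}$. Boja\'nczyk \cite{Boj} later reduced limitedness to an infinite game, in which a winning strategy with finite memory bounds the distance. Combined with the determinisation of B\"uchi automata \cite{Piterman,Safra}, his argument gives $D(n)\leq (n!)^2\,2^{O(n)}$; see also \cite{CF}. In the other direction, Weber \cite{Weber} constructed automata of distance $2^n-2$, and showed that a limited automaton of finite ambiguity has distance at most $3^n-1$. As far as we know, no superexponential lower bound has been found, and it has remained open whether $D(n)=2^{O(n)}$. We answer this in the negative, and determine $D(n)$ to within an exponential factor.

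Our lower bounds have a parallel in a construction of Gould, Johnson and Naz \cite{GJN}. Using residuation \cite{CGQ}, they attach to a matrix $A$ over an idempotent semifield an idempotent left identity $A^{(+)}$ and an idempotent right identity $\rid{A}$. When $A$ has no zero rows or columns these are the greatest such identities, and they determine which idempotents with unit diagonal fix $A$. We use the order of a vector's entries as a means of storing information. A cost vector with $m$ distinct entries is fixed by exactly one of the $m!$ idempotents arising from total orders, and every other one lowers it. An automaton can therefore keep a permutation in $m$ states, and check it by multiplying by an idempotent, provided that it has some way of penalising a loss.

In Section~\ref{sec:prelim} we recall the necessary definitions and describe this idempotent check. In Section~\ref{sec:lower} we supply the penalty, by means of a counter which cannot grow without passing through a vector with distinct entries. This yields automata with $m+2$ states and distance exactly $m!$ ({\bf Theorem~\ref{thm:lower}}). Their alphabets are large, but a variant gives distance $m^m$ with two letters and $O(m)$ states ({\bf Theorem~\ref{thm:binary}}). Total orders were used in a related way by Michel \cite{Michel} to bound the cost of complementing B\"uchi automata. The device of running an unreliable computation, and insisting afterwards that nothing was lost, is familiar from lossy channel systems \cite{Schnoebelen}.

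In Section~\ref{sec:upper} we show that little else can be stored: every limited automaton with $n$ states has distance less than $10^n\,n!$ ({\bf Theorem~\ref{thm:upper}}). Following \cite{Boj}, we select a set of cheap paths while reading the word. We organise them in the trees of Safra \cite{Safra}, with the ordering of nodes by age used in \cite{Piterman,Schewe}, and choose lexicographically least values in the manner of progress measures \cite{Jurdzinski}. The new step is that only $n$ bits of the age ordering matter to any one path ({\bf Proposition~\ref{prop:signature}}), which removes a factor of about $n!$ from the bound. Finally, in Section~\ref{sec:growth} we collect the results ({\bf Corollary~\ref{cor:summary}}), apply them to finite semigroups of tropical matrices ({\bf Corollary~\ref{cor:finite}}) and pose some questions. None of the results cited above is needed in the proofs.

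\section{Preliminaries}
\label{sec:prelim}

We write $\N=\{0,1,2,\ldots\}$ and $[m]=\{1,\ldots,m\}$. Products of vectors and matrices are taken over $\trop$, so that $(xA)_j=\min_i(x_i+A_{i,j})$. The symbol $\leq$ denotes the usual order on numbers, extended entrywise to vectors and matrices, and $\lex$ denotes the lexicographic order. The natural order of the semiring is the reverse of the usual one, so we write $A\preceq B$ for $B\leq A$.

\subsection{Distance automata}
A \emph{distance automaton} consists of a finite set $Q$ of states, subsets $I,F\subseteq Q$, a finite alphabet $\Sigma$, and a $Q\times Q$ matrix $M(a)$ with entries in $\{0,1,\infty\}$ for each $a\in\Sigma$. We extend $M$ multiplicatively to $\Sigma^*$ and put
\[
f(w)=\min\{M(w)_{p,q}:p\in I,\ q\in F\}.
\]
Thus $f(w)$ is the least cost of a path from $I$ to $F$ with label $w$. The word $w$ is \emph{accepted} if $f(w)<\infty$. The \emph{distance} of the automaton is the supremum of $f$ over accepted words (or $0$ if there are none), and the automaton is \emph{limited} if its distance is finite. We write $D(n)$ for the supremum of the distances of limited automata with $n$ states, and $D_2(n)$ for the same quantity when $|\Sigma|=2$. Both are non-decreasing in $n$.

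It is convenient to regard the states as registers. The \emph{cost vector} starts with value $0$ on $I$ and $\infty$ elsewhere, and is multiplied by $M(a)$ when $a$ is read; then $f(w)$ is the least value held by a final register. To specify $M(a)$ is the same as to express each new value as a minimum of terms $r$ or $r+1$, where $r$ ranges over old values. Registers not mentioned in such a description keep their values.

\subsection{Idempotent right identities}
For a row vector $x\in\N^m$ define an $m\times m$ matrix $\rid{x}$ by
\[
\rid{x}_{i,j}=\max\{x_j-x_i,\,0\}.
\]
This is the dual of the construction in \cite[Section 4.1]{GJN}, applied to a single row and truncated so as to lie over $\trop$. The next lemma is the corresponding case of the results proved there.

\begin{lemma}\label{lem:identity}
Let $x\in\N^m$.
\begin{enumerate}[\rm(i)]
\item If $E$ is a matrix over $\trop$ whose diagonal entries are all $0$, then $xE\leq x$, with equality if and only if $E\preceq\rid{x}$.
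\item The matrix $\rid{x}$ is idempotent and $x\rid{x}=x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $(xE)_j\leq x_j+E_{j,j}=x_j$. Equality holds for all $j$ precisely when $E_{i,j}\geq x_j-x_i$ for all $i,j$. As the entries of $E$ are non-negative, this says that $E\preceq\rid{x}$.

(ii) The matrix $\rid{x}$ has diagonal entries $0$ and satisfies the triangle inequality, so it is idempotent. The rest follows from (i).
\end{proof}

For a permutation $\sigma$ of $[m]$, let $E_\sigma$ be the idempotent whose $(\sigma(k),\sigma(i))$ entry is $0$ if $k\leq i$ and $\infty$ otherwise. We abbreviate $E_{\rm id}$ to $E$. The \emph{content} $\con(x)$ of $x\in\N^m$ is the vector of its entries in non-increasing order. Since
\begin{equation}\label{eq:running}
(xE_\sigma)_{\sigma(i)}=\min\{x_{\sigma(1)},\ldots,x_{\sigma(i)}\},
\end{equation}
the $i$th entry of $\con(xE_\sigma)$ is the right-hand side of \eqref{eq:running}.

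\begin{corollary}\label{cor:test}
For all $x\in\N^m$ and all $\sigma$ we have $\con(xE_\sigma)\leq\con(x)$, with equality if and only if $x_{\sigma(1)}\geq\cdots\geq x_{\sigma(m)}$. In particular, if the entries of $x$ are distinct, then equality holds for exactly one $\sigma$.
\end{corollary}

\begin{proof}
The inequality follows from $xE_\sigma\leq x$. Comparing sums of entries, the contents agree if and only if $xE_\sigma=x$. By Lemma~\ref{lem:identity} this means that $\rid{x}_{\sigma(k),\sigma(i)}=0$ whenever $k\leq i$, which is the stated condition.
\end{proof}

\begin{example}
The vector $x=(1,2,0)$ is fixed by $E_\sigma$ when $\sigma$ is the transposition of $1$ and $2$. On the other hand $xE=(1,1,0)$, and no rearrangement of this vector will recover the entry $2$.
\end{example}

\section{Automata of factorial distance}
\label{sec:lower}

Throughout this section let $m\geq 2$. Our automata read their input in rounds, and output the smaller of two quantities: the value of a counter, and the length of the shortest round. To make the first large, the input must contain a round in which a vector with distinct entries suffers no loss. The idempotents will ensure that such a round has bounded length.

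\subsection{A lexicographic counter}
Let $\Delta$ be the set of non-increasing vectors $u\in\N^m$ with $u_m=0$. Each element of $\Delta$ has only finitely many lexicographic predecessors in $\Delta$. We denote its immediate successor by $u'$. For $1\leq i<m$ define $\beta_i:\Delta\to\Delta$ by
\[
\beta_i(u)=\big(u_1,\ldots,u_{i-1},\ \min\{u_{i-1},\,u_{m-1}+1\},\ u_m,\ldots,u_m\big),
\]
where $u_0=\infty$. Recall that the trailing entries $u_m$ are equal to $0$.

\begin{lemma}\label{lem:successor}
Let $u\in\Delta$. Then $\beta_i(u)\lex u'$ for every $i$, and equality holds for some $i$.
\end{lemma}

\begin{proof}
Let $j$ be least such that $u_j=u_{m-1}$. Then
\[
\beta_j(u)=(u_1,\ldots,u_{j-1},u_j+1,0,\ldots,0),
\]
which follows $u$. Suppose that $v\in\Delta$ follows $u$ and first differs from it in position $i$. Then $i<m$ and $u_i<v_i\leq u_{i-1}$, so $i\leq j$ and $\beta_j(u)\lex v$. Hence $u'=\beta_j(u)$.

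If $u\slex\beta_i(u)$, then the $i$th entry of $\beta_i(u)$ exceeds $u_i$, because its earlier entries agree with those of $u$ and its later entries are $0$. This forces $u_{i-1}>u_i=u_{m-1}$, that is, $i=j$.
\end{proof}

Put $s=(m-1,\ldots,1,0)\in\Delta$. The following lemma says that the counter cannot jump over $s$, even if it is allowed to fall back between steps.

\begin{lemma}\label{lem:bottleneck}
Let $v^0=(0,\ldots,0)$, and for $1\leq k\leq r$ let $u^k,v^k\in\Delta$ be such that $u^k\leq v^{k-1}$ and $v^k=\beta_{i_k}(u^k)$ for some $i_k$. If the first entry of $v^r$ is at least $m$, then $u^k=v^{k-1}=s$ for some $k$.
\end{lemma}

\begin{proof}
We have $s\slex v^r$. Take the least $k$ with $s\slex v^k$. By Lemma~\ref{lem:successor},
\[
u^k\lex v^{k-1}\lex s\slex v^k\lex (u^k)'.
\]
Since nothing lies strictly between $u^k$ and $(u^k)'$, the first three vectors coincide.
\end{proof}

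\subsection{Storing a permutation}
Let $N=m!$ and list the permutations of $[m]$ as $\sigma_1={\rm id},\sigma_2,\ldots,\sigma_N$. We define an automaton $\mathcal{A}_m$ with registers $x_1,\ldots,x_m,c,d$. All but $d$ are initial, and the final registers are $x_1$ and $d$. The letters, of two kinds, act as follows.
\begin{itemize}
\item For $1\leq j<N$, the letter $a_j$ forms $u=\con(xE_{\sigma_j})$, and sets
\[
x_{\sigma_{j+1}(i)}:=u_i\quad(i\in[m]),\qquad c:=c+1.
\]
\item For $1\leq i<m$, the letter $b_i$ forms $u=\con(xE_{\sigma_N})$, and sets
\[
x:=\beta_i(u),\qquad d:=\min\{d,c+1\},\qquad c:=u_m.
\]
\end{itemize}
All right-hand sides refer to the old values. By \eqref{eq:running}, these rules are given by matrices with entries in $\{0,1,\infty\}$. The entries of $x$ are always finite and one of them is always $0$, so every word is accepted, $u\in\Delta$, and $b_i$ resets $c$ to $0$.

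\begin{theorem}\label{thm:lower}
The automaton $\mathcal{A}_m$ has $m+2$ states and distance exactly $m!$.
\end{theorem}

\begin{proof}
Call a word a \emph{round} if it consists of some letters $a_j$ (possibly none) followed by one letter $b_i$. Every word is a product of rounds followed by some letters $a_j$. At the start of each round we have $x\in\Delta$ and $c=0$, and $d$ is the least length of a completed round.

Suppose that the round $a_1\cdots a_{N-1}b_i$ is read from $x=v\in\Delta$. Just before the $j$th letter we have $x_{\sigma_j(k)}=v_k$ for all $k$, so by Corollary~\ref{cor:test} no idempotent changes the content, and the round ends with $x=\beta_i(v)$. By Lemma~\ref{lem:successor} we may choose $i$ so that this is $v'$. Finitely many such rounds lead to $x=(N,0,\ldots,0)$ with $d=N$. The resulting word has $f(w)=N$.

Now let $w$ be any word; we show that $f(w)\leq N$. This is clear if $x_1<m$ after reading $w$, so suppose that $x_1\geq m$. Let $v^k$ be the value of $x$ after the $k$th round, and let $u^k$ be the vector $u$ formed by the last letter of that round. By Corollary~\ref{cor:test} the letters $a_j$ do not increase the content. Hence $u^k\leq v^{k-1}$, and the first entry of the last $v^k$ is at least $m$.

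By Lemma~\ref{lem:bottleneck} there is a round which starts from $x=s$ and in which no idempotent changes the content. The entries of $s$ are distinct. So, by Corollary~\ref{cor:test}, when they are arranged according to $\sigma_j$ the next letter must be one which uses $E_{\sigma_j}$. This is $a_j$ if $j<N$, and some $b_i$ if $j=N$. By induction the round is $a_1\cdots a_{N-1}b_i$. From then on $d\leq N$, and so $f(w)\leq N$.
\end{proof}

\subsection{Automata over two letters}
The alphabet of $\mathcal{A}_m$ has more than $m!-1$ letters. To avoid this we keep the entries of $x$ in place, and use copies of them as the digits of a number in base $m$.

\begin{theorem}\label{thm:binary}
There is a distance automaton over a two-letter alphabet with $O(m)$ states and distance exactly $m^m$.
\end{theorem}

\begin{proof}
We first use eleven letters. Take registers $x_1,\ldots,x_m$, $t_1,\ldots,t_m$, $c,d,g,z$, of which all but $d$ are initial and $x_1,d$ are final. The register $z$ is never changed, and so holds $0$. The letter $\$$ does nothing, and the others act as follows, with right-hand sides again referring to old values.
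\[
\begin{array}{ll|ll}
\rho & x:=(x_2,\ldots,x_m,x_1) & \tau & t:=(t_2,\ldots,t_m,t_1)\\
\theta & x_1:=\min\{x_1,t_1\},\ t_1:=x_2,\ c:=c+1 & \kappa & t_1:=x_1\\
\varepsilon & x_2:=\min\{x_1,x_2\} & \gamma & g:=x_1+1\\
\mu & g:=\min\{g,x_1\} & \nu & x_1:=g\\
\delta & d:=\min\{d,c+1\},\ c:=z & \zeta & x_1:=z
\end{array}
\]
Consider the words
\begin{align*}
A_{i,k}&=\tau^{i-1}\rho^{k-1}\,\theta\,\rho^{m-k+1}\,\tau\,(\kappa\tau)^{m-i}\,\$ &&(i\in[m],\ 1\leq k<m),\\
B_i&=(\varepsilon\rho)^{m-2}\,\gamma\rho^2\,(\mu\rho)^{i-1}\,\nu\rho\,(\zeta\rho)^{m-i}\,(\kappa\tau)^m\,\delta\,\$ &&(1\leq i<m),
\end{align*}
and let $K$ be the set of all their products. Each of these words rotates $x$ and $t$ through whole turns. The word $A_{i,k}$ adds $1$ to $c$ and performs, in order,
\[
x_k:=\min\{x_k,t_i\},\qquad t_i:=x_{k+1},\qquad t_j:=x_1\ \text{ for all } j>i.
\]
Provided that $x_m=0$, the word $B_i$ performs, in order,
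\[
x:=\beta_i(xE),\qquad t_j:=x_1\ \text{ for all } j,\qquad d:=\min\{d,c+1\},\qquad c:=0.
\]
Both preserve the condition $x_m=0$. A round is now a product of words $A_{i,k}$ followed by one $B_i$, and its length is the number of these factors.

We claim that the maximum of $f$ on $K$ is $m^m$. From the start of a round we can run through the tuples $(k_1,\ldots,k_m)\in[m]^m$ in lexicographic order while maintaining $t_j=x_{k_j}$ for all $j$: at each step apply $A_{i,k_i}$, where $i$ is the last index with $k_i<m$. This takes $m^m-1$ steps and does not change $x$. Ending such rounds with suitable words $B_i$, we reach $x_1=d=m^m$ by Lemma~\ref{lem:successor}.

Conversely, suppose that $x_1\geq m$ after reading $w\in K$. The words $A_{i,k}$ do not increase any entry of $x$, and $xE\leq x$. So Lemma~\ref{lem:bottleneck} gives a round in which $x=s$ until its final factor is applied. In this round each $t_j$ lies in $\{0,\ldots,m-1\}$. Whenever $A_{i,k}$ is applied we have $t_i\geq s_k>s_{k+1}$, since $x_k$ is not lowered, and so $t$ decreases lexicographically. The round therefore has length at most $m^m$, whence $f(w)\leq m^m$. This proves the claim.

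Next we deal with words outside $K$. A word is one of the $A_{i,k}$ exactly if it lies in
\[
\tau^*\rho^*\theta\rho\rho\rho^*\tau(\kappa\tau)^*\$
\]
and contains $m$ letters $\rho$ and $m$ letters $\tau$. It is one of the $B_i$ exactly if it lies in
\[
(\varepsilon\rho)^*\gamma\rho^2(\mu\rho)^*\nu\rho\,\zeta\rho(\zeta\rho)^*(\kappa\tau)^*\delta\,\$
\]
and contains $m-2$ letters $\varepsilon$, $2m$ letters $\rho$ and $m$ letters $\tau$. Hence the complement of $K$ is accepted by a non-deterministic automaton with $O(m)$ states. It either checks that the word has an unterminated last block, or guesses a block ending in $\$$ together with one of $\varepsilon,\rho,\tau$, and runs a fixed automaton for the two patterns while counting the chosen letter up to $2m+1$. Give all its transitions cost $0$ and take the disjoint union with our automaton. Now $f$ is unchanged on $K$ and is $0$ elsewhere, so the distance is $m^m$.

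Finally, encode the eleven letters by distinct binary words of length $4$. Replace each state $p$ by the $15$ pairs $(p,h)$, where $h$ is a binary word of length at most $3$, and identify $p$ with the pair in which $h$ is empty. The first three bits of a block are recorded in $h$ at no cost. If the fourth completes the code of a letter $e$, it leads from $(p,h)$ to $q$ at cost $M(e)_{p,q}$. The words now accepted are the encodings of those accepted before, and their costs are the same.
\end{proof}

\section{The distance of a limited automaton}
\label{sec:upper}

Throughout this section we fix a limited automaton with $n$ states. Given an accepted word, we shall construct an accepting path and attach to each of its positions one of fewer than $10^n\,n!$ signatures, in such a way that the path pays nothing between two positions with the same signature.

\subsection{Budgets}
For $p\in Q$ put $f_p(w)=\min_{q\in F}M(w)_{p,q}$. We say that $w$ is \emph{accepted from} $R\subseteq Q$ if $f_p(w)<\infty$ for some $p\in R$, and we write $Ra$ for the set of $q$ such that $M(a)_{p,q}<\infty$ for some $p\in R$.

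A \emph{budget} is a function $y:Q\to\N\cup\{-\infty\}$. It is \emph{sufficient for $R$} if, for every word $w$ accepted from $R$, there is a state $p$ with $f_p(w)\leq y(p)$. A budget which is entrywise at least a sufficient one is clearly sufficient. For a letter $a$, define a budget $y\cdot a$ by
\[
(y\cdot a)(q)=\max_{p\in Q}\big(y(p)-M(a)_{p,q}\big),
\]
where a negative value is replaced by $-\infty$.

\begin{lemma}\label{lem:budget}
If $y$ is sufficient for $R$, then $y\cdot a$ is sufficient for $Ra$.
\end{lemma}

\begin{proof}
If $w$ is accepted from $Ra$, then $aw$ is accepted from $R$. So there are states $p,q$ with $M(a)_{p,q}+f_q(w)=f_p(aw)\leq y(p)$. Thus $0\leq f_q(w)\leq(y\cdot a)(q)$.
\end{proof}

\subsection{A tree construction}
The trees below are finite and rooted. Their nodes are natural numbers, and each child is greater than its parent. We call $u$ \emph{older} than $u'$ if $u<u'$.

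\begin{definition}
A \emph{scheme} is a triple $(R,T,\lambda)$, where $R\subseteq Q$, $T$ is a tree, and $\lambda$ is a surjection from a subset of $R$ onto the nodes of $T$. We say that $q$ \emph{sits at} $\lambda(q)$. A \emph{valuation} of the scheme is a function $v:T\to\N$ such that
\begin{enumerate}[\rm(i)]
\item the value of each child is strictly less than that of its parent; and
\item the budget $v\circ\lambda$, taken to be $-\infty$ where $\lambda$ is undefined, is sufficient for $R$.
\end{enumerate}
We compare valuations lexicographically, reading the nodes from oldest to youngest. If a scheme has a valuation, then it has a least one.
\end{definition}

Fix an accepted word $w=a_1\cdots a_L$. We construct schemes $(R_t,T_t,\lambda_t)$ for $0\leq t\leq L$, with $R_t=Ia_1\cdots a_t$. Each will have a valuation, and $v_t$ denotes the least one. The tree $T_0$ has a single node, at which all of $I$ sits. This scheme has a valuation because the automaton is limited; this is the only use of that hypothesis.

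Given the scheme at time $t<L$, put $a=a_{t+1}$ and $y=v_t\circ\lambda_t$, and let $P$ be the set of states at which $y\cdot a$ is non-negative. By Lemma~\ref{lem:budget}, $P$ is non-empty, since the remainder of $w$ is accepted from $R_{t+1}$. For each $q\in P$ choose a state $p=\pi_t(q)$ with
\[
(y\cdot a)(q)=y(p)-M(a)_{p,q}.
\]
Then $\lambda_t(p)$ is defined and $q\in R_{t+1}$. We remove all the states from $T_t$, and seat those of $P$ in three steps.
\begin{enumerate}[\rm(1)]
\item Let $q\in P$ and $p=\pi_t(q)$. If $M(a)_{p,q}=0$, seat $q$ at $\lambda_t(p)$. If $M(a)_{p,q}=1$, create a new child of $\lambda_t(p)$, greater than every node used so far, and seat $q$ there.
\item Delete each node such that no state sits at it or at any of its descendants.
\item Consider each remaining node $u$ at which no state sits, but such that some state sits at each proper ancestor of $u$. Move all the states sitting at descendants of $u$ to $u$, and delete the proper descendants of $u$. We say that $u$ is \emph{contracted}.
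\end{enumerate}
Now a state sits at every node, so we have obtained a scheme $(R_{t+1},T_{t+1},\lambda_{t+1})$. Notice that only nodes of $T_t$ can be contracted.

\begin{lemma}\label{lem:step}
The scheme at time $t+1$ has a valuation $\widetilde v$ such that, for $u\in T_t\cap T_{t+1}$,
\[
\widetilde v(u)=\begin{cases}v_t(u)-1&\text{if $u$ has just been contracted,}\\ v_t(u)&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
After step (1), extend $v_t$ by giving each new node the value of its parent less one. Every $q\in P$ then sits at a node of value $(y\cdot a)(q)\geq 0$. After step (2), a node which is about to be contracted has at least one child. Lowering its value by one therefore leaves it non-negative, and at least as large as the value of each proper descendant. After step (3) this node is a leaf. So the resulting function $\widetilde v$ satisfies (i), and $\widetilde v\circ\lambda_{t+1}\geq y\cdot a$. Condition (ii) follows from Lemma~\ref{lem:budget}.
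\end{proof}

The empty word is accepted from $R_L$, so there is a final state $q_L$ in the domain of $\lambda_L$. Putting $q_t=\pi_t(q_{t+1})$ gives an accepting path $q_0,\ldots,q_L$ with label $w$. We call $\lambda_t(q_t)$ the \emph{active node} at time $t$. In passing from time $t$ to time $t+1$, it stays where it is if the transition has cost $0$, and moves to a new child if the transition has cost $1$. After that it moves only if one of its ancestors is contracted, in which case it moves to that ancestor.

\subsection{Signatures}
Order the children of each node by age. A node then has an \emph{address}, namely the sequence of positions among siblings which leads to it from the root. The set of addresses is a plane tree, the \emph{shape} of $T$. The \emph{rank} of a node $u$ is the number of nodes of $T$ which are at most $u$.

\begin{definition}
The \emph{signature} of a time $t$ consists of:
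\begin{enumerate}[\rm(i)]
\item the set $R_t$, the shape of $T_t$, and the map $\lambda_t$ with nodes replaced by their addresses;
\item the set of ranks of the nodes on the branch from the root to the active node.
\end{enumerate}
\end{definition}

Part (i) determines the set of all valuations, regarded as functions on addresses. It does not determine which of them is least, since that depends on the relative ages of nodes in different branches. Recording all these ages would cost a further factor of up to $(n-1)!$. The next proposition shows that part (ii) is enough.

\begin{proposition}\label{prop:signature}
If times $t_0<t_1$ have the same signature, then every transition of the path $q_{t_0},\ldots,q_{t_1}$ has cost $0$.
\end{proposition}

\begin{proof}
Let $u_1<\cdots<u_r$ be the branch of $T_{t_0}$ from the root to the active node. We prove by induction on $j$ that, between times $t_0$ and $t_1$:
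\begin{enumerate}[\rm(a)]
\item $u_j$ is not deleted, and the active node remains in the subtree rooted at $u_j$;
\item $u_j$ is not contracted.
\end{enumerate}
Suppose that this holds for all indices smaller than $j$, so that no proper ancestor of $u_j$ is contracted. Then $u_j$ is not deleted in step (3), and the active node cannot leave its subtree. Hence $u_j$ is not deleted in step (2) either. This proves (a).

It follows that $u_j$ is also the $j$th node of the branch to the active node at time $t_1$. Ranks increase along a branch, so part (ii) of the signature shows that $u_j$ has the same rank at times $t_0$ and $t_1$. Nodes older than $u_j$ can be deleted, but are never created after time $t_0$. Therefore the set
\[
U=\{u\in T_t: u\leq u_j\}
\]
is the same for all $t$ with $t_0\leq t\leq t_1$.

The ancestors of a node of $U$, and the older siblings of it and of its ancestors, all belong to $U$. So each node of $U$ has the same address at times $t_0$ and $t_1$. By part (i) of the signature, the valuations of the two schemes have the same set of restrictions to $U$. Since $U$ consists of the oldest nodes, a least valuation restricts to the lexicographically least member of this set. Thus
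\begin{equation}\label{eq:same}
v_{t_0}|_U=v_{t_1}|_U.
\end{equation}
On the other hand, for $t_0\leq t<t_1$, Lemma~\ref{lem:step} and the minimality of $v_{t+1}$ give
\[
v_{t+1}|_U\lex\widetilde v|_U\lex v_t|_U,
\]
and the second inequality is strict if a node of $U$ is contracted at that step. By \eqref{eq:same} this never happens. This proves (b) and completes the induction.

In particular, none of $u_1,\ldots,u_r$ is contracted. A transition of cost $1$ would therefore take the active node to a proper descendant of $u_r$, and it would remain among the proper descendants until time $t_1$. But by part (ii) of the signature, the branch to the active node at time $t_1$ has exactly $r$ nodes. So there is no such transition.
\end{proof}

\begin{theorem}\label{thm:upper}
A limited distance automaton with $n$ states has distance less than $10^n\,n!$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:signature}, the times at which our path begins a transition of cost $1$ have pairwise distinct signatures. So $f(w)$ is at most the number of possible signatures, which we now estimate.

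Suppose that the tree has $k$ nodes. The number of shapes is the Catalan number $C_{k-1}\leq 4^{k-1}$. The set of ranks is a subset of $[k]$ containing $1$, giving at most $2^{k-1}$ choices. The pair $(R,\lambda)$ distributes the $n$ states among $k$ non-empty classes, one for each node, and two further classes which may be empty: the states outside $R$, and the states of $R$ with no seat. The number of such distributions is $n!$ times the coefficient of $X^n$ in $e^{2X}(e^X-1)^k$. Hence the number of signatures is at most $n!$ times the coefficient of $X^n$ in
\[
G(X)=\sum_{k\geq1}8^{k-1}e^{2X}(e^X-1)^k=\frac{e^{2X}(e^X-1)}{9-8e^X}.
\]
This series has non-negative coefficients. Since $e^{1/10}<1.106$, it converges at $X=1/10$, and
\[
G(1/10)<\frac{1.23\times 0.106}{0.152}<1.
\]
So the coefficient of $X^n$ is less than $10^n$.
\end{proof}

\section{The growth of $D(n)$}
\label{sec:growth}

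Combining Theorems~\ref{thm:lower}, \ref{thm:binary} and~\ref{thm:upper} gives the following.

\begin{corollary}\label{cor:summary}
For $n\geq4$, the largest distance of a limited automaton with $n$ states satisfies the following bounds:
\begin{center}
\begin{tabular}{l|l|l|l}
 & Lower bound & Upper bound & Binary logarithm\\
\hline
$D(n)$ & $(n-2)!$ & $10^n\,n!$ & $n\log_2n+O(n)$\\
$D_2(n)$ & $2^{\Omega(n\log n)}$ & $10^n\,n!$ & $\Theta(n\log n)$
\end{tabular}
\end{center}
\end{corollary}

The upper bound also applies to arbitrary non-negative integer costs, and so to finite semigroups of matrices over $\trop$.

\begin{corollary}\label{cor:finite}
Let $W\geq1$, and let $S$ be a semigroup generated by $n\times n$ matrices over $\trop$ whose finite entries are at most $W$. If the finite $(i,j)$ entries of the elements of $S$ are bounded, then they are all less than $W\,10^n\,n!$. In particular, if $S$ is finite, then $|S|\leq(W\,10^n\,n!+1)^{n^2}$.
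\end{corollary}

\begin{proof}
There are only finitely many generators. Replace each of their positive finite entries by $1$, and take $I=\{i\}$ and $F=\{j\}$. For every non-empty word $w$, the $(i,j)$ entry of the corresponding element of $S$ lies between $f(w)$ and $Wf(w)$. The automaton is therefore limited, and Theorem~\ref{thm:upper} applies. If $S$ is finite, this holds for all $i$ and $j$.
\end{proof}

\begin{remark}
The semigroup generated by the matrices of $\mathcal{A}_m$ is infinite, since the register $c$ is unbounded on rounds in which the content is allowed to fall. Thus Theorem~\ref{thm:lower} shows that the first assertion of Corollary~\ref{cor:finite} is sharp up to an exponential factor when $W=1$, if one allows a minimum over sets of initial and final indices, but it gives no lower bound for finite semigroups.
\end{remark}

This leads us to close with two questions.

\begin{question}
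Suppose that a set of $n\times n$ matrices with entries in $\{0,1,\infty\}$ generates a finite semigroup. Are the finite entries of its elements bounded by $2^{O(n)}$?
\end{question}

\begin{question}
What is $\limsup_{n\to\infty}(D(n)/n!)^{1/n}$? By Corollary~\ref{cor:summary} it lies between $1$ and $10$. Is $\log_2D_2(n)$ asymptotic to $n\log_2n$?
\end{question}

\end{document}
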